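# Ward Identities of Two-Dimensional String Theory at Every Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the tachyon amplitudes of two-dimensional string theory, in the form of the moduli space integrals of Collier, Eberhardt and Rodriguez, obey $W_\infty$ Ward identities at every genus and at non-zero cosmological constant. The contact terms are given in closed form. One Virasoro subalgebra fixes the amplitudes for any number of incoming and outgoing particles. The main step is an evaluation of the moduli space integrals by free fermions. It proves their conjectured equality with the perturbative S-matrix of matrix quantum mechanics, and it extends to matter with a background charge.

---

The discrete states of two-dimensional string theory generate a $w_\infty$ algebra [1, 2]. Klebanov [3] found that its charges act non-linearly on tachyons. From their Ward identities he computed the bulk amplitudes of type $(N,1)$ on the sphere, and he suggested that the symmetry fixes all correlation functions. The BRST structure of these identities was developed in ref. [4]. Hamada [5] obtained continuum recursion relations between different genera, and the solutions he computed agree with the matrix model. In the matrix model itself, the S-matrix [6] and its $W_\infty$ constraints [7] are known to all orders. On the string side, direct numerical integration has reached six points on the sphere, three on the torus, and the genus two free energy [8]. Ground ring recursion relations for the related complex Liouville string have been derived at genus zero [9].

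Recently Collier, Eberhardt and Rodriguez [10] expressed the string amplitudes at every genus as intersection numbers on moduli space. They proved unitarity and a topological recursion. They also checked agreement with the matrix model in examples, up to genus five for the free energy, but left the general equality unproved. In this paper I evaluate their formula for every genus and multiplicity and prove that equality. I then deduce the Ward identities and show that they have only one solution. I take the formula of ref. [10] as the definition of the amplitudes. Its derivation from the world sheet rests on the proposed solution of the complex Liouville string [11], which I do not prove. All series in the string coupling are formal.

Let $\beta=b^2$, where $b$ is the Liouville parameter, and assume $0<\beta\le1$. The $c=1$ string has $\beta=1$, while for $\beta<1$ the matter boson has a background charge. For genus $g$ and $n$ tachyons with Euclidean momenta $q_i$, set $\chi=2g-2+n>0$. The amplitude is

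$$
A_{g,n}(q)=\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\sum_{\{\sigma_v\}}\int_{\overline{\cal M}_\Gamma}\prod_v e^{i\pi\sigma_v(q_v+(1-\beta)\chi_v)}e^{K_v}\prod_{i=1}^n e^{-q_i^2\psi_i/4\beta}\prod_e G(\sigma_e,\psi_e+\psi'_e)\ ,
\tag{1}
$$

$$
K=\frac{\beta+\beta^{-1}}4\kappa_1-\sum_{l\ge1}\frac{B_{2l}\,\kappa_{2l}}{2l\,(2l)!}\ ,\qquad
G(\sigma,\psi)=\sum_{d\ge0}\frac{(2d+1)!!\,\psi^d}{(2\pi^2\beta\sigma^2)^{d+1}}\ ,\qquad G(0,\psi)=0\ .
\tag{2}
$$

Here $\Gamma$ runs over stable graphs, $\chi_v=2g_v-2+n_v$, and $q_v$ is the total external momentum at the vertex $v$. The integer colors $\sigma_v$ are summed modulo a common shift, and $\sigma_e$ is their difference across an edge. Eq. (1) is the resonance residue of eq. (2.10) of ref. [10], with $q=2bp$ and with momentum-independent normalization factors removed, so that $A_{0,3}=1$.

The sum is defined whenever $\sum q_i+(1-\beta)\chi$ is an even integer. Let $q_1,\dots,q_N$ be the positive momenta and $-k_1,\dots,-k_M$ the negative ones, with $N+M=n$. We will mostly work in the region

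$$
\sum_{i=1}^n q_i=(\beta-1)\chi\ ,\qquad q_1+\dots+q_N<1+\beta\ .
\tag{3}
$$

For $\beta=1$ this is the first Brillouin zone of ref. [10], from which the physical amplitudes are defined by analytic continuation. It is convenient to normalize them as

$$
S_{g,n}=2(-1)^n(-2\beta)^{g-1}\,|q_1\cdots q_n|\,A_{g,n}\ .
\tag{4}
$$

The first step is to make the set of colors finite, as is suggested by the quiver description of the compactified string [12]. Suppose that $\beta R$ and all $q_iR$ are integers for some positive integer $R$. Define $A^R_{g,n}$ and $S^R_{g,n}$ by taking the colors modulo $2R$ and replacing $G(\sigma,\psi)$ by $\sum_l G(\sigma+2Rl,\psi)$.

For $|\sigma|\le R$, each coefficient of this periodic propagator is bounded by $C/(1+\sigma^2)$, uniformly in $R$. Label the colorings by their differences along a spanning tree, and bound the other edges by a constant. Dominated convergence then gives $A^R_{g,n}\to A_{g,n}$ as $R\to\infty$. The same bound shows that $A_{g,n}$ is continuous in $q$ and $\beta$. It therefore suffices to treat rational parameters at finite $R$.

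Consider the sphere with coordinate $w=e^{t/R}$, and put

$$
x=e^{-t}+e^{t}\ ,\qquad y=e^{\beta t}\ ,\qquad \omega_{0,1}=y\,dx\ ,\qquad
\omega_{0,2}=\frac{dw\,dw'}{(w-w')^2}=\sum_{l\in\mathbb Z}\frac{dt\,dt'}{(t-t'+2\pi iRl)^2}\ .
\tag{5}
$$

Let $\omega_{g,n}$ be the differentials of topological recursion [13] for these data, with the signs of ref. [14]. For $\chi>0$ their only poles are at the $2R$ branch points $t=i\pi\sigma$. At $\beta=1$, eq. (5) is a finite quotient of the curve of ref. [10], up to rescalings and a shift of $y$ by a multiple of $x$.

To relate $\omega_{g,n}$ to eq. (1), I use the following theorem [15]. Choose at each branch point a coordinate $\zeta$ in which the involution is $\zeta\to-\zeta$. Write $y\,dx=F(\zeta)d\zeta$, where the even part of $F$ begins with $\gamma\zeta^2$. Let $E_u$ be the Gaussian average, which sends $\zeta^{2l}$ to $(2l-1)!!\,u^l$ and odd powers to zero. Then $\omega_{g,n}$ is a sum of integrals over $\overline{\cal M}_\Gamma$, over stable graphs colored by branch points and weighted by $1/|{\rm Aut}\,\Gamma|$, with these factors:

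- A vertex carries $(-\gamma)^{-\chi_v}\exp\sum\tau_l\kappa_l$, where $\exp(-\sum\tau_lu^l)=E_u[F]/\gamma u$.
- An edge carries $E_\psi E_{\psi'}$ of the regular part of $\omega_{0,2}/d\zeta\,d\zeta'$.
- A leg carries $\sum_d\psi^d\,d\xi_d$, where the only pole of $d\xi_d$ has principal part $(2d+1)!!\,\zeta^{-2d-2}d\zeta$.

In our case $\zeta=t-i\pi\sigma$, and the even part of $F$ is $2e^{i\pi(\beta-1)\sigma}\sinh\zeta\,\sinh\beta\zeta$. Hence

$$
\gamma=2\beta e^{i\pi(\beta-1)\sigma}\ ,\qquad e^{-\sum\tau_lu^l}=e^{(1+\beta^2)u/2}\,\frac{\sinh\beta u}{\beta u}\ .
$$

A term of $\omega_{0,2}$ with color difference $\sigma\ne0$ contributes $\sum_d(2d+1)!!\,(\psi+\psi')^d/(i\pi\sigma)^{2d+2}$ to an edge. The residue of $e^{qt}$ times a leg is $q\,e^{i\pi\sigma q}e^{q^2\psi/2}$.

Now divide every class of degree $l$ by $(-2\beta)^l$, and every edge by a further $-2\beta$. The factors become those of eqs. (1) and (2), and $(-2\beta)^{3g-3+n}$ appears in front. The vertices supply $(-2\beta)^{-\chi}$ and the common shift of colors supplies $2R$. Thus

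$$
\sum_{\sigma_1,\dots,\sigma_n}\ \mathop{\rm Res}_{t_i=i\pi\sigma_i}\ e^{\sum q_it_i}\,\omega_{g,n}=2R\,(-2\beta)^{g-1}q_1\cdots q_n\,A^R_{g,n}\ .
\tag{6}
$$

The second result I need is the $x$–$y$ duality of topological recursion [16], in the form proved in sections 2 and 3 of ref. [14]. It has been applied to other intersection numbers and to minimal strings in ref. [17]. Call a point with $dx\sim z^{r-1}dz$ and $dy\sim z^{s-1}dz$ special unless $r=s=1$ or $r+s\le0$. Suppose that the curve is a sphere, and that every special point is a simple zero of $dx$ at which $dy$ is finite and non-zero. The theorem then says that the dual differentials with $\chi>0$ vanish, so that $\omega_{g,n}$ is a sum over connected graphs built from $\omega_{0,2}$ alone.

By Wick's theorem, that sum can be written as

$$
\sum_g\hbar^{\chi}\,\omega_{g,n}=\langle\Omega(t_1)\cdots\Omega(t_n)\rangle_c\ ,\qquad
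\Omega=-\sum_{p\ge0}\Bigl(-d\,\frac1{dx}\Bigr)^p[u^p]\,V\ ,
\tag{7}
$$

$$
V=\frac{dy}{\hbar u}\exp\Bigl(\frac1\hbar\int_{t^-}^{t^+}\!x\,dy-ux+\frac12\int_{t^-}^{t^+}\!\!\int_{t^-}^{t^+}\Bigl(\omega_{0,2}-\frac{dy\,dy'}{(y-y')^2}\Bigr)\Bigr)\ {:}\exp\int_{t^-}^{t^+}\!j\,dt\,{:}\ .
\tag{8}
$$

The term $(g,n)=(0,1)$ is omitted, $[u^p]$ extracts a coefficient, and $y(t^\pm)=y\pm\hbar u/2$. The free current $j$ has two-point function $\omega_{0,2}$. Its modes are

$$
j(t)=\frac1R\sum_{k\in\mathbb Z/R}\alpha_ke^{-kt}\ ,\qquad[\alpha_k,\alpha_{k'}]=kR\,\delta_{k+k',0}\ ,\qquad\alpha_0=0\ .
$$

The hypothesis of the theorem holds for the curve (5). At $w=0$ we have $r+s=(\beta-1)R\le0$, and at $w=\infty$ we have $r+s=-(\beta+1)R$.

Eq. (7) is complicated, but almost all of it drops out in the region (3). To see this, set $\eta=\hbar u/y$, so that $dy/\hbar u=\beta\,dt/\eta$ and $t^\pm=t+\beta^{-1}\log(1\pm\eta/2)$. The double integral in eq. (8) depends only on $\eta$ and is $O(\eta^2)$. The rest of the first exponent is

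$$
ue^{t}h_+(\eta)+ue^{-t}h_-(\eta)\ ,\qquad h_\pm=\frac1\eta\int_{-\eta/2}^{\eta/2}(1+z)^{\pm1/\beta}dz-1=O(\eta^2)\ .
$$

Apart from the pole in $u$, which does not enter $\Omega$, each term of $V$ therefore has the form

$$
\eta^a(ue^t)^{i}(ue^{-t})^{i'}D\,dt\ ,\qquad a,i,i'\ge0\ .
$$

Here $D$ is a normal ordered polynomial in $j$ and its derivatives, with constant coefficients. There are finitely many terms for each $a$, and the only one with $a=0$ is $j\,dt$.

In $\Omega$ such a term is acted on by $a+i+i'$ factors of $-d\frac1{dx}$. For ${\rm Re}\,t>0$ we expand $dt/dx=e^{-t}(1+e^{-2t}+\cdots)$, and for ${\rm Re}\,t<0$ we expand $dt/dx=-e^{t}(1+e^{2t}+\cdots)$. Adding up the exponents, we find

$$
\Omega=-j\,dt+\sum_{a\ge1,\ l\ge0}\hbar^ae^{-((1+\beta)a+2l)t}D^+_{a,l}\,dt\ ,\qquad{\rm Re}\,t>0\ ,
\tag{9}
$$

$$
\Omega=\sum_{a\ge0,\ l\ge0}\hbar^ae^{((1-\beta)a+2l)t}D^-_{a,l}\,dt\ ,\qquad{\rm Re}\,t<0\ ,
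\tag{10}
$$

where the $D^\pm_{a,l}$ again have constant coefficients. The terms of eq. (10) with $l=0$ have $i=0$ and use only the leading term of $dt/dx$. They are exactly what eqs. (7) and (8) give when $x$ is replaced by $e^{-t}$.

Let $\oint$ denote $1/2\pi i$ times the integral over one period at fixed ${\rm Re}\,t$. Each sum of residues in eq. (6) is such an integral at ${\rm Re}\,t>0$ minus one at ${\rm Re}\,t<0$. For $q>0$ the second vanishes, because $w^{qR}\omega_{g,n}$ is regular in $|w|<1$. For $q<0$ the first vanishes for the same reason in $|w|>1$. There are no poles on the diagonals, so we may order the contours as ${\rm Re}\,t_1>\dots>{\rm Re}\,t_n$, with the positive momenta first. The expansions (9), (10) and the mode sums then converge, and we may integrate term by term.

After integration, the term $(a_i,l_i)$ on leg $i$ is an operator whose mode numbers add up to

$$
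\lambda_i=q_i-(1+\beta)a_i-2l_i\quad(q_i>0)\ ,\qquad\lambda_i=q_i+(1-\beta)a_i+2l_i\quad(q_i<0)\ .
$$

An operator with negative total mode number annihilates $\langle0|$. A non-zero contribution at order $\hbar^\chi$ therefore requires

$$
\sum_{i\le N}\lambda_i\ge0\ ,\qquad\sum_{i=1}^n\lambda_i=0\ ,\qquad\sum_{i=1}^na_i=\chi\ .
\tag{11}
$$

Now impose eq. (3). The first condition in (11) forces $a_i=0$ for every positive leg, so these legs reduce to $-\alpha_{q_i}$. The other two conditions then give $\sum l_i=0$ for the negative legs. Hence $x$ may be replaced by $e^{-t}$ on all of them. After integrating by parts, a leg of momentum $-k$ becomes

$$
X_k=\oint\sum_{p\ge0}(\partial_x^p\,x^k)\,[u^p]\,V\ ,\qquad x=e^{-t}\ .
\tag{12}
$$

This operator is a fermion bilinear. Introduce

$$
\Psi(y)=(\beta R)^{-1/2}\sum_rc_r\,y^{-r/\beta-1/2}\ ,\qquad
\Psi^\dagger(y)=(\beta R)^{-1/2}\sum_rc^\dagger_r\,y^{r/\beta-1/2}\ ,
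$$

where $r\in(\mathbb Z+\frac12)/R$, the vacuum fills $r<0$, and $\alpha_k=\sum_r{:}c^\dagger_{r-k}c_r{:}$. The exponential of the double integral term in eq. (8) equals $\hbar u\sqrt{w'(y^+)w'(y^-)}/(w^+-w^-)$. The standard bosonization formula therefore gives

$$
V=dy\,e^{-ux}\,\bigl(e^{\Phi/\hbar}\Psi^\dagger\bigr)(y+\tfrac12\hbar u)\ \bigl(e^{-\Phi/\hbar}\Psi\bigr)(y-\tfrac12\hbar u)\ ,\qquad\frac{d\Phi}{dy}=x\ .
\tag{13}
$$

For $n\ge2$ constants do not affect connected correlators, so we may normal order the fermions. Then $V$ is regular at $u=0$.

If $k$ is a non-negative integer, the sum in eq. (12) is $k!\,[u^k]\,e^{ux}V$. Moving all derivatives onto the second fermion gives

$$
X_k=\oint dy\,{:}\Psi^\dagger\,\hat x^k\,\Psi{:}\ ,\qquad\hat x=y^{-1/\beta}-\hbar\partial_y\ .
$$

On the functions $\varphi_r=y^{-r/\beta-1/2}$ this operator acts as $\hat x\varphi_r=\varphi_{r+1}+\hbar(r/\beta+\frac12)\varphi_{r+\beta}$.

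For general $k$, the coefficient of ${:}c^\dagger_{r'}c_r{:}$ in eq. (13) is

$$
\frac{dt}R\,e^{(r'-r)t}\,e^{uxh_-(\eta)}(1+\eta/2)^{r'/\beta-1/2}(1-\eta/2)^{-r/\beta-1/2}\ .
$$

The coefficient of $\eta^a$ in the last three factors is a polynomial in $ux$, $r$ and $r'$. The integral (12) sets $r'=r+k-(1-\beta)a$, and so

$$
X_k=\sum_{a\ge0}\hbar^a\sum_rP_a(k,r)\ {:}c^\dagger_{r+k-(1-\beta)a}\,c_r{:}\ ,
\tag{14}
$$

where $P_a$ is a polynomial in $k$ and $r$. It is fixed by its values at integer $k$, where we know that it is a matrix element of $\hat x^k$. Thus $P_0=1$, and for $a\ge1$

$$
P_a(k+1,r)-P_a(k,r)=\Bigl(\frac12+\frac{r+k-(1-\beta)(a-1)}\beta\Bigr)P_{a-1}(k,r)\ ,\qquad P_a(0,r)=0\ .
\tag{15}
$$

Collecting the signs in eqs. (4) and (6), we arrive at the main formula. *For every genus, every $n\ge2$ with $\chi>0$, and all non-zero momenta in the region (3),*

$$
S^R_{g,n}=\frac1R\,[\hbar^\chi]\,\langle0|\,\alpha_{q_1}\cdots\alpha_{q_N}\,X_{k_1}\cdots X_{k_M}\,|0\rangle_c\ .
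\tag{16}
$$

The right-hand side is a single fermion loop. For operators $O_i=\sum_rf_i(r)\,{:}c^\dagger_{r+d_i}c_r{:}$ with $\sum d_i=0$, Wick's theorem gives

$$
\frac1R\langle O_1\cdots O_n\rangle_c=-\sum_{(i_1\dots i_n)}\frac1R\sum_{r_1}\prod_{l=1}^nf_{i_l}(r_l)\,\bigl[\theta(r_{l+1})-\theta(i_{l+1}-i_l)\bigr]\ .
\tag{17}
$$

The first sum is over cyclic orderings, $r_{l+1}=r_l+d_{i_l}$, and $l$ is taken modulo $n$. Every cycle has both an ascent and a descent, so $r_1$ is confined to a bounded interval. As $R\to\infty$, the sum $R^{-1}\sum_{r_1}$ tends to $\int dr_1$, uniformly for bounded momenta. The limit is continuous in the momenta and in $\beta$. With this replacement, eqs. (14)–(17) evaluate the original sum (1) for all real $0<\beta\le1$ and all real non-zero momenta in the region (3).

Let us now specialize to the $c=1$ string, $\beta=1$. Define $\rho(r)$ to be the Stirling series of

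$$
\rho(r)=\hbar^r\,\frac{\Gamma(\hbar^{-1}+\frac12+r)}{\Gamma(\hbar^{-1}+\frac12)}\ .
$$

Its coefficients are polynomials in $r$, and $\rho(r+1)/\rho(r)=1+\hbar(r+\frac12)$. The solution of eq. (15) is therefore $\sum_a\hbar^aP_a=\rho(r+k)/\rho(r)$. In other words,

$$
X_k={\bf S}\,\alpha_{-k}\,{\bf S}^{-1}\ ,\qquad{\bf S}=\exp\sum_r\log\rho(r)\,{:}c_r^\dagger c_r{:}\ .
$$

At $\beta=1$ the reduction of the legs works at every order in $\hbar$ simultaneously. Setting $S_{0,2}=q$, we obtain

$$
\sum_g\hbar^\chi S^R_{g,n}=\frac1R\,\langle0|\,\alpha_{q_1}\cdots\alpha_{q_N}\ {\bf S}\ \alpha_{-k_1}\cdots\alpha_{-k_M}\,|0\rangle_c\ .
\tag{18}
$$

For $\hbar=i/\mu$, where $\mu$ is the cosmological constant, $\rho$ is the perturbative reflection factor of the matrix model fermions. The right-hand side is then the matrix model amplitude at radius $R$ [7], and its limit $R\to\infty$ is the S-matrix of ref. [6].

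The hyperplanes on which a partial sum of momenta vanishes divide the space $\sum q_i=0$ into open cones, which I call chambers. In each chamber the end points of the integral (17) keep their order, so the integral is a polynomial. Every chamber meets the region (3) in an open set. Hence *the physical amplitudes defined by eq. (1) equal those of matrix quantum mechanics at every genus, for all $N$ and $M$, and in every chamber.* From now on $S_{g,n}$ denotes these continued amplitudes.

We can now construct the charges. Given eq. (18), the method is the one used in the matrix model [7, 18]. Let $\hat y\varphi_r=\varphi_{r-1}$, so that $[\hat y,\hat x]=\hbar$. For $J=0,\frac12,1,\dots$ and $m=-J,\dots,J$, put

$$
\hat Q_{J,m}=\hbar^{-1}\,\hat x^{J+m+1}\hat y^{J-m+1}\ .
$$

These operators obey

$$
[\hat Q_{J,m},\hat Q_{J',m'}]=2\bigl((J+1)m'-(J'+1)m\bigr)\hat Q_{J+J',m+m'}+\cdots\ ,
$$

where the omitted terms have lower spin and carry positive powers of $\hbar$. This is the deformed wedge algebra. The $\hat Q_{m,m}$ obey the Virasoro relations with no correction.

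Let $Q^{\rm out}_{J,m}$ and $Q^{\rm in}_{J,m}$ be the fermion bilinears of $\hat Q_{J,m}$ and $\rho^{-1}\hat Q_{J,m}\rho$. We have $\rho^{-1}\hat x\rho\,\varphi_r=\varphi_{r+1}$ and $\rho^{-1}\hat y\rho\,\varphi_r=(1+\hbar(r-\frac12))\varphi_{r-1}$. Both charges thus have the form $\sum_sf(s)\,{:}c^\dagger_{s+m}c_{s-m}{:}$, with

$$
f^{\rm out}=\frac1\hbar\prod_{l=1}^{J+m+1}\bigl(1+\hbar(s+l-J-\tfrac32)\bigr)\ ,\qquad
f^{\rm in}=\frac1\hbar\prod_{l=1}^{J-m+1}\bigl(1+\hbar(s+l-J-\tfrac32)\bigr)\ .
\tag{19}
$$

Conjugation by ${\bf S}$ preserves normal ordering. We therefore have the exact Ward identities

$$
Q^{\rm out}_{J,m}\,{\bf S}={\bf S}\,Q^{\rm in}_{J,m}\ .
\tag{20}
$$

To find the action of the charges on tachyons, use bosonization in the form

$$
\sum_se^{vs}\,{:}c^\dagger_{s+m}c_{s-m}{:}=\oint dt\,e^{-2mt}\ \frac{{:}\exp\int_{t-v/2}^{t+v/2}j\,dt'\,{:}-1}{2R\sinh(v/2R)}\ .
$$

Apply $f(\partial_v)$ at $v=0$. Write $\int dk$ for $R^{-1}\sum_k$ and $\delta(k)$ for $R\,\delta_{k,0}$. This gives

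$$
\sum_sf(s)\,{:}c^\dagger_{s+m}c_{s-m}{:}=\sum_{\nu\ge1}\frac1{\nu!}\int d^\nu k\ \delta\Bigl(2m+\sum k_i\Bigr)\,C_f(k_1,\dots,k_\nu)\ {:}\alpha_{k_1}\cdots\alpha_{k_\nu}{:}\ ,
$$

$$
C_f=f(\partial_v)\ \frac1{2R\sinh(v/2R)}\prod_{i=1}^\nu\frac{2\sinh(k_iv/2)}{k_i}\ \bigg|_{v=0}\ .
\tag{21}
$$

Eqs. (19) and (21) give all the contact terms, to all orders in the genus expansion.

At each order in $\hbar$, a connected matrix element of eq. (20) is a finite sum of diagrams in which one vertex $C_f$ is joined to connected amplitudes. The internal momenta are positive and bounded by the external ones, and each loop carries $R^{-1}\sum_k$. The uniform convergence of eq. (17) lets us take $R\to\infty$ in each diagram. Thus *the amplitudes $S_{g,n}$ satisfy eq. (20), with continuous momenta and with $2R\sinh(v/2R)$ replaced by $v$.*

The contact terms of ref. [3] are contained in eq. (21). Take $Q^{\rm in}_{m+p,m}$, for which $f$ has degree $p+1$. The function it differentiates begins with $v^{\nu-1}$. The longest vertex thus has $\nu=p+2$ and $C_f=\hbar^p(p+1)!$. On the states $|k_1,k_2,\dots\rangle=\prod_i(\alpha_{-k_i}/k_i)|0\rangle$, its part with one creation operator acts as

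$$
|k_1,\dots,k_{p+1}\rangle\ \longrightarrow\ \hbar^p\,(p+1)!\ k\,|k\rangle\ ,\qquad k=2m+\sum_ik_i\ .
$$

This is Klebanov's formula, since our momenta are twice his and $\hbar$ takes the place of his $\pi$. The remaining terms of eq. (21) complete it at non-zero $\mu$ and at higher genus.

The Ward identities in turn determine the amplitudes. Let $T_{g,n}$, $n\ge2$, be any symmetric, momentum conserving connected amplitudes that are continuous and polynomial in each chamber, with $T_{0,2}=q$. *If they satisfy eq. (20) for the Virasoro charges $Q_{m,m}$ with $2m=1,2,\dots$, then $T_{g,n}=S_{g,n}$ for all $g$ and $n$.*

To prove this, note from eqs. (19) and (21) that both charges have the form $Q_{m,m}=\hbar^{-1}\alpha_{-2m}+Q'$, where $Q'$ is a polynomial in $\hbar$. For the operator ${\bf T}$ with connected parts $\sum_g\hbar^\chi T_{g,n}$, the identity reads

$$
[{\bf T},\alpha_{-2m}]=\hbar\,\bigl(Q'^{\,\rm out}\,{\bf T}-{\bf T}\,Q'^{\,\rm in}\bigr)\ .
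\tag{22}
$$

At order $\hbar^\chi$, the connected part of the left-hand side is $T_{g,n}$ with $k_1=2m$. The right-hand side contains only amplitudes of smaller $\chi$. By induction, $T_{g,n}-S_{g,n}$ vanishes whenever $k_1$ is a positive integer. A chamber is a cone, so it meets each of these hyperplanes in a relatively open set. A polynomial that vanishes on infinitely many parallel hyperplanes is zero, which completes the induction. For the tachyon amplitudes (1), this establishes the suggestion made at the end of ref. [3].

As an application, let us compute the amplitudes of type $(N,1)$ at every genus. Put $\varsigma(z)=2\sinh(z/2)/z$. The expansion of a ratio of gamma functions [19] is

$$
\frac{\rho(s+k/2)}{\rho(s-k/2)}=\sum_{a\ge0}\hbar^a\,k(k-1)\cdots(k-a+1)\,[z^a]\,\frac{e^{sz}}{\varsigma(z)^{k+1}}\ .
$$

We use this as $f$ in eq. (21), which holds for any shift $2m=k$. The factor $e^{sz}$ simply sets $v=z$. Eqs. (4) and (16) then give

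$$
A_{g,N+1}=(-2)^{-g}\prod_{l=1}^{2g-2+N}(l-k)\ \ [z^{2g}]\,\frac{\prod_{i=1}^N\varsigma(q_iz)}{\varsigma(z)^{k+1}}\ ,\qquad k=\sum_{i=1}^Nq_i\ .
\tag{23}
$$

This proves the factorized form that ref. [10] found for the intersection numbers at $g\le4$ and low $n$.

The degree bound that ref. [10] proved on the sphere also follows for every genus and chamber. By eq. (15), $P_a$ has total degree at most $2a$. The integral (17) then has degree at most $2\chi+1$, and so $A_{g,n}$ has degree at most $4g-3+n$.

Two cases provide a direct check against eq. (1). For $A_{1,2}$, put $p=q/2$. The smooth torus, the graph with a separating edge, and the graph with two parallel edges give

$$
\Bigl(\frac1{72}-\frac{p^2}{12}+\frac{p^4}{12}\Bigr)+\frac1{240}-\frac{B_4(p)}{12}=\frac{(1-q)(1+q-q^2)}{48}\ ,
$$

in agreement with eq. (23). For $A_{0,4}$ with $N=3$ and any $\beta$, eq. (1) gives

$$
\beta A_{0,4}=\frac{1+\beta^2}4-\frac14\sum_{i=1}^4q_i^2+\sum_{i<i'\le3}B_2\Bigl(\frac{q_i+q_{i'}+1-\beta}2\Bigr)=1-k\ .
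$$

This agrees with eq. (16), because the leading term of $P_2$ in $r$ is $k(k-1)r^2/2\beta^2$.

It remains to treat $n=0$ and $n=1$ at $\beta=1$. Add to a graph a leg with $q=0$ or with $q=2$. The two phases are equal, and the leg factors differ by $1-e^{-\psi}$. This vanishes if the leg sits on a three-punctured sphere. On any other vertex, $\kappa_l$ is the pull-back of $\kappa_l$ plus $\psi^l$, so $e^K$ acquires the factor $\psi/(1-e^{-\psi})$. The product is $\psi$, which integrates along the fiber to $\chi_v$; this is the dilaton equation of ref. [20]. Summing over vertices,

$$
A_{g,n+1}(q,0)-A_{g,n+1}(q,2)=(2g-2+n)\,A_{g,n}(q)\ .
\tag{24}
$$

Eqs. (6)–(11) did not use the restriction (3). If all momenta are positive and add up to 2, eq. (11) requires $\chi\le1$. Hence $A_{g,1}(2)=0$ for $g\ge2$, and by continuity $A_{g,2}(0,2)=0$ for $g\ge1$. Taking $A_{g,2}(0,0)$ from eq. (23) and applying eq. (24) twice, we find

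$$
A_{g,1}(0)=\frac{(1-2^{1-2g})\,|B_{2g}|}{2^g\,2g\,(2g-1)}\quad(g\ge1)\ ,\qquad A_{g,0}=\frac{A_{g,1}(0)}{2g-2}\quad(g\ge2)\ .
$$

These are the coefficients of the matrix model free energy, now obtained from moduli space at every genus.

The charges used here were identified with those of refs. [1, 3] through their algebra and their tree level contact terms. I have not derived eq. (21) from the operator products of the world sheet currents on a surface of higher genus. By the uniqueness argument above, such a derivation for the single family $Q_{m,m}$, together with polynomiality in each chamber, would prove that the Polyakov integral itself is given by eq. (1).
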